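\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FT}{\mbox{\tt FT-ABFS}}

\begin{document}

\title{Additive Fault Tolerant BFS Structures: The Exponent Tends to $5/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgraph $H$ of an unweighted undirected $n$-vertex graph $G$ is a $(1,\beta)$ \emph{fault-tolerant approximate BFS structure} (\FT\ structure) for a source $s$ if, after the failure of any one edge, distances from $s$ in $H$ exceed those in $G$ by at most $\beta$. Parter and Peleg constructed $(1,4)$ structures with $O(n^{4/3})$ edges, and proved lower bounds whose exponents tend to $1$ as $\beta$ grows.

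We show that the true exponent tends to $5/4$ and that no constant stretch attains it. On the negative side, every stretch $\beta=n^{o(1)}$ requires $n^{5/4-o(1)}$ edges, and every constant stretch requires $\Omega(n^{5/4+\epsilon(\beta)})$ edges for some $\epsilon(\beta)>0$. On the positive side, we construct $(1,2)$ structures with $\tO(n^{11/8})$ edges and $(1,2k)$ structures with $\tO(n^{5/4+1/(8k-4)})$ edges for $2\le k\le\log n$. This gives $\tO(n^{13/10})$ edges for stretch $6$ and $\tO(n^{5/4})$ edges for logarithmic stretch. Hence, for $\beta=n^{o(1)}$, the optimal size is $n^{5/4+o(1)}$ if and only if $\beta\to\infty$.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation.}
As long as nothing fails, a BFS tree provides shortest routes from a source to the whole network. Once a link may fail, backup links are needed, and their number depends on how much longer the new routes are allowed to be. Given an unweighted undirected graph $G=(V,E)$ and a source $s$, a subgraph $H\subseteq G$ is a \emph{$(1,\beta)$ \FT\ structure} if
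\[
\dist(s,t,H\setminus\{e\})\le \dist(s,t,G\setminus\{e\})+\beta
\qquad\text{for all } t\in V \text{ and } e\in E.
\]
Let $f(n,\beta)$ be the least number of edges that suffices for every $n$-vertex graph and every source.

Parter and Peleg showed that $f(n,0)=\Theta(n^{3/2})$ \cite{PP13}, and then initiated the study of positive $\beta$ \cite{PP14}. Their main upper bound is $f(n,4)=O(n^{4/3})$. Their lower bounds are $\Omega(n^{3/2})$ for $\beta=1$; $\Omega(n^{5/4})$, $\Omega(n^{7/6})$ and $\Omega(n^{11/10})$ for $\beta\le3$, $5$ and $9$ respectively; and $\Omega(n^{1+1/(2\beta+6)})$ for general $\beta=O(\log n)$. To our knowledge these bounds have not been improved. They leave open whether a large constant stretch brings the exponent close to $1$, and even whether it brings the exponent below $4/3$.

We answer both questions. In Sec.~\ref{sec:lb} we prove that
\[
f(n,\beta)\ge n^{5/4-o(1)}\ \text{ for }\beta=n^{o(1)},
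\qquad
f(n,\beta)=\Omega(n^{5/4+\epsilon(\beta)})\ \text{ for constant }\beta,
\]
where $\epsilon(\beta)>0$. The second bound improves the known one for every constant $\beta\ge2$. In Sec.~\ref{sec:two} and Sec.~\ref{sec:gen} we give polynomial-time constructions showing that
\[
f(n,2)=\tO(n^{11/8}),
\qquad
f(n,2k)=\tO\big(n^{5/4+1/(8k-4)}\big)\ \text{ for }2\le k\le\log n.
\]
The first improves the $O(n^{3/2})$ bound for $\beta=2,3$. The second improves the $O(n^{4/3})$ bound for every $\beta\ge6$. Together, the upper and lower bounds give the following characterization.

\begin{corollary}\label{cor:main}
Let $\beta=\beta(n)\le n^{o(1)}$. Then $f(n,\beta)=n^{5/4+o(1)}$ if and only if $\beta(n)\to\infty$.
\end{corollary}

We do not determine the exact exponent for any fixed $\beta\ge2$. Its excess over $5/4$ lies between $2^{-2^{O(\beta)}}$ and $O(1/\beta)$. For $\beta=4,5$ we improve only the lower bound, and $O(n^{4/3})$ remains the best upper bound.

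\paragraph{Related work.}
Bil\`o et al.\ \cite{BGLP14} showed that $O(n)$ extra edges turn any spanner into an \FT\ structure of the same stretch. Lemma~\ref{lem:reroute} below uses their idea of swap edges. This route cannot go below $n^{4/3-o(1)}$, by the spanner lower bound of Abboud and Bodwin \cite{AB17}. All-pairs fault-tolerant additive spanners are studied in \cite{BGGLP15}, and multiple failures in \cite{BGPV17}.

Our results show that one failing edge behaves much like $\sqrt n$ sources. A \emph{sourcewise} spanner approximates the distances in $S\times V$ for a given set $S$, without failures. The known sizes include $\tO(n^{5/4}|S|^{1/4})$ for additive stretch $2$ \cite{KV15}, $\tO(n^{6/5}|S|^{1/5})$ for stretch $6$ \cite{Kav17}, a tradeoff for stretch $2k$ \cite{Par14}, and $\tO(n\sqrt{|S|})$ for stretch $O(\log n)$ \cite{Pet09,CGK13}. Recent work on distance preservers \cite{CCTY26,GP26} yields better sourcewise bounds when $|S|$ is polynomially smaller than $\sqrt n$. Our algorithms build on these sourcewise constructions and on path buying \cite{BKMP10,Knu14}. The separation of near and far failures is standard for replacement paths (cf.\ \cite{GW12,BGPV17}). Our lower bound also applies to sourcewise spanners with $|S|=O(\sqrt n)$, and shows that the logarithmic stretch at size $\tO(n\sqrt{|S|})$ cannot be made constant.

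The lower bound selects a source by a failing edge as in \cite{PP13,PP14}. It accumulates error by the obstacle product of \cite{AB17}, with the alternating directions of Hesse \cite{Hes03}. For $\beta=n^{o(1)}$ it is a direct adaptation of these tools. Passing the exponent $5/4$ requires new inner gadgets. These combine lattice graphs \cite{CE06} with a packing in the style of Ruzsa and Szemer\'edi \cite{RS78}; see also \cite{Bod21}.

\paragraph{Preliminaries.}
The notation $\tO$ hides a factor polylogarithmic in $n$, and $n$ is assumed to be large. In the upper bounds we may assume that $G$ is connected. Let $T_0$ be a BFS tree rooted at $s$, let $\pi(x,y)$ be the $x$--$y$ path in $T_0$, and let $\depth(v)=\dist(s,v,G)$. For a path $P$, let $|P|$ be its number of edges and $P[x,y]$ its subpath from $x$ to $y$. For $e\in T_0$, let $\cS(e)=\{t: e\in\pi(s,t)\}$.

Write $d_e(t)=\dist(s,t,G\setminus\{e\})$. Pairs with $d_e(t)=\infty$ are ignored throughout. The \emph{error} of a pair $(t,e)$ in $H$ is $\dist(s,t,H\setminus\{e\})-d_e(t)$, and $\err(U)$ is the largest error of a pair with $t\in U$. All our structures contain $T_0$, so only pairs with $e\in\pi(s,t)$ can have positive error.

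\section{Lower Bounds for Additive FT-ABFS Structures}\label{sec:lb}

This section proves the following theorem. Throughout it, $\beta\ge1$ is an integer and $k=\lfloor\beta/2\rfloor+1$.

\begin{theorem}\label{thm:lb}
\begin{enumerate}
\item[(1)] If $\beta=n^{o(1)}$, then $f(n,\beta)\ge n^{5/4-o(1)}$.
\item[(2)] If $\beta$ is constant, then $f(n,\beta)=\Omega(n^{5/4+\epsilon(\beta)})$, where $\epsilon(\beta)=\frac15\cdot2^{-10\cdot2^k}$.
\end{enumerate}
\end{theorem}

\paragraph{Overview.}
We build a graph with about $\sqrt n$ sources in which every critical path crosses $k$ gadgets in series. A sparse subgraph must damage some critical path in all $k$ gadgets, and each of them then adds $2$ to its length. If the gadgets are bicliques, a source uses one edge in each gadget it visits, and the density is about $n^{1/4}$. To exceed this, we let a source use many disjoint paths in each gadget. The critical paths then multiply from one level to the next, so we make the earlier gadgets longer, until all levels have about the same number of edges.

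\subsection{From many sources to one failing edge}

A graph is \emph{layered} if its vertices are arranged in layers $0,\dots,D$ and edges join consecutive layers only. A path from the first layer to the last that makes $b$ backward steps has length $D+2b$. We call the vertices of the first layer \emph{sources}. A layered graph $G^*$ is \emph{$(\beta,m)$-hard} if for every subgraph $H$ with fewer than $m$ edges there are a source $x$ and a last-layer vertex $t$ with $\dist(x,t,G^*)=D$ and $\dist(x,t,H)>D+\beta$.

\begin{lemma}\label{lem:select}
If a $(\beta,m)$-hard graph $G^*$ has $N$ vertices and $\sigma$ sources, then $f(n,\beta)\ge m$ for all $n\ge N+C\beta\sigma^2$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_\sigma$ be the sources. Add a path $s=v_1,\dots,v_{\sigma+1}$, and join $v_j$ to $x_j$ by a new path with $(\beta+2)(\sigma+1-j)$ edges. Pad the graph to $n$ vertices with leaves attached to $s$. The $s$--$x_j$ path outside $G^*$ has length $\delta_j=j-1+(\beta+2)(\sigma+1-j)$, so $\delta_j=\delta_{j+1}+\beta+1$.

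Let $H$ be a $(1,\beta)$ \FT\ structure, and let $t$ be a last-layer vertex with $\dist(x_j,t,G^*)=D$. When $(v_j,v_{j+1})$ fails, $H$ must contain a surviving simple $s$--$t$ path $P$ of length at most $\delta_j+D+\beta$. This path enters $G^*$ at some $x_i$ with $i\le j$, and then needs at least $D$ edges of $G^*$. Hence $i=j$. It cannot leave $G^*$ again, since returning would cost at least $2(\beta+2)$ further edges. Thus $\dist(x_j,t,H\cap G^*)\le D+\beta$ for all such $j$ and $t$, and $H$ has at least $m$ edges.
\end{proof}

\subsection{Composing gadgets}

Write $[\Lambda]=\{0,\dots,\Lambda-1\}$. We use the standard form of Behrend's construction, obtained by encoding the lattice points of a sphere in a base large enough to avoid carries.

\begin{fact}[\cite{Beh46}, cf.\ \cite{AB17}]\label{fact:behrend}
If $k=\Lambda^{o(1)}$, there is a set $A\subseteq[\Lambda]$ of size $\Lambda^{1-o(1)}$ such that, for $j\le k+1$, the equation $a_1+\dots+a_j=j\cdot a$ with $a_1,\dots,a_j,a\in A$ implies $a_1=\dots=a_j=a$.
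\end{fact}

Fix an integer $M\ge1$ and let $\sigma=\Lambda^{2M}$. A \emph{route} is a vector $\rho\in A^{2M}$. Fix sets of coordinates $C_1,\dots,C_k$ with $C_i\cap C_{i+1}=\emptyset$, and let $\rho^{(i)}$ be $\rho$ with the coordinates in $C_i$ replaced by $0$.

A \emph{gadget for level $i$}, where $1\le i\le k$, is a layered graph $B_i$ with the following data. Each route $\rho$ has a \emph{label} $\gamma_i(\rho)$ from a set $\cL_i$, and a set $\cX_i(\rho)$ of exactly $m_i$ \emph{exits} from a set $\cX_i$. For each $\tau\in\cX_i(\rho)$ there is a path $Q_i(\rho,\tau)$ from the first layer to the last, with no backward steps. We require three properties.
\begin{description}
\item[(G1)] The first vertex of $Q_i(\rho,\tau)$ depends only on $\rho^{(i)}$ and $\gamma_i(\rho)$. Its last vertex depends only on $\rho|_{C_i}$ and $\tau$.
\item[(G2)] Every other path in $B_i$ with the same endpoints makes a backward step.
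\item[(G3)] Each $Q_i(\rho,\tau)$ has $\ell_i$ designated \emph{core} edges, and distinct pairs $(\rho,\tau)$ have disjoint cores.
\end{description}
We also use a level $0$, where $B_0$ is a single vertex and all routes have the same set $\cX_0$ of $m_0$ exits.

\paragraph{The graph $G^*$.}
The sources are the vectors $x\in[\Lambda]^{2M}$. For $0\le i\le k$, level $i$ consists of one copy of $B_i$ for every \emph{name}
\[
(u;\ \tau_0,\dots,\tau_{i-1};\ \gamma_{i+1},\dots,\gamma_k),
\qquad u\in[(k+2)\Lambda]^{2M},\quad \tau_j\in\cX_j,\quad \gamma_j\in\cL_j.
\]
We call $u$ the \emph{position} of the copy. An \emph{itinerary} is a tuple $(x,\rho,\tau_0,\dots,\tau_k)$ with $\tau_i\in\cX_i(\rho)$. Its positions are $u_0=x+\rho$ and $u_i=u_{i-1}+\rho^{(i)}$. At level $i$ it follows $Q_i(\rho,\tau_i)$ in the copy named
\[
(u_i;\ \tau_0,\dots,\tau_{i-1};\ \gamma_{i+1}(\rho),\dots,\gamma_k(\rho)).
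\]
It passes from $x$ to level $0$, and from each level to the next, along a \emph{wire}, which is a path of $\beta+1$ edges with new inner vertices. Itineraries that need a wire between the same two vertices share it. The layered graph $G^*$ is the union of the paths of all itineraries.

For $i\ge1$, the wire that an itinerary takes into level $i$ is determined by the copy it enters, $\rho^{(i)}$ and $\gamma_i(\rho)$. Indeed, these give the name of the previous copy and $\tau_{i-1}$. They also give $\rho|_{C_{i-1}}$ when $i\ge2$, because $C_{i-1}\cap C_i=\emptyset$. By (G1) they therefore give both ends of the wire. In particular, at most one wire joins two given copies. There are at most $\sigma^2$ wires leaving the sources, so $G^*$ has at most $O(\beta\sigma^2)+\sum_{i=1}^k n_i$ vertices, where
\begin{equation}\label{eq:ni}
n_i=((k+2)\Lambda)^{2M}\prod_{j=0}^{i-1}|\cX_j|\prod_{j=i+1}^{k}|\cL_j|\cdot
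\Big(|V(B_i)|+\beta\,\Lambda^{2M-|C_i|}|\cL_i|\Big).
\end{equation}

\begin{lemma}\label{lem:compose}
$G^*$ is $(\beta,m)$-hard for $m=\frac1k\min_{1\le i\le k}\ \sigma|A|^{2M}m_0m_1\cdots m_i\,\ell_i$.
\end{lemma}

\begin{proof}
Let $H\subseteq G^*$ have fewer than $m$ edges. The level-$i$ path of an itinerary is determined by the prefix $(x,\rho,\tau_0,\dots,\tau_i)$, and there are $N_i=\sigma|A|^{2M}m_0\cdots m_i$ such prefixes. A prefix can be recovered from its copy and the pair $(\rho,\tau_i)$. So by (G3), distinct prefixes have disjoint cores, and fewer than $m/\ell_i\le N_i/k$ of these cores lie in $H$. The prefix of a uniformly random itinerary is uniformly random. By the union bound, some itinerary $(x,\rho,\tau_0,\dots,\tau_k)$ misses a core edge in $H$ at every level $1,\dots,k$.

Let $t$ be its last vertex, and let $P$ be a simple $x$--$t$ path in $H$. If $P$ traverses a wire backwards, its length exceeds $D+\beta$. Otherwise $P$ visits one copy at each level. Its first wire leads to the copy with position $x+\rho_0$ and the labels of $\rho_0$, for some route $\rho_0$. Its wire into level $i\ge1$ shifts the position by $\rho_i^{(i)}$, for some route $\rho_i$. Comparing final positions gives
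\[
\rho_0+\sum_{i=1}^k\rho_i^{(i)}=\rho+\sum_{i=1}^k\rho^{(i)}.
\]
In each coordinate this is an equation as in Fact~\ref{fact:behrend}. Hence $\rho_0=\rho$ and $\rho_i^{(i)}=\rho^{(i)}$ for all $i$.

A wire preserves the labels and exits that appear in the names at both of its ends. So the labels along $P$ are those of $\rho$, and the exits are those in the name of the last copy. Thus $P$ visits the same copies as the itinerary, and uses the same wires. At each level $i\ge1$ it joins the endpoints of $Q_i(\rho,\tau_i)$ by a different path, which has a backward step by (G2). Therefore $|P|\ge D+2k>D+\beta$.
\end{proof}

\subsection{Choosing the gadgets}

\paragraph{Additive stretch $\beta=n^{o(1)}$.}
Take $M=1$ and $m_0=\Lambda$, and let $C_i$ alternate between $\{1\}$ and $\{2\}$. For $i\ge1$, let $B_i$ be the biclique between two copies of $[\Lambda]$, with one label and one exit. The path of a route is the edge from its coordinate outside $C_i$ to its coordinate in $C_i$, and $\ell_i=1$. Properties (G1)--(G3) are immediate.

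By Eq.~(\ref{eq:ni}), $G^*$ has $O(\beta^4\Lambda^4)$ vertices and $\Lambda^2$ sources. By Lemma~\ref{lem:compose}, it is $(\beta,\Lambda^3|A|^2/k)$-hard. Lemma~\ref{lem:select} with $\Lambda=\Theta(n^{1/4}/\beta)$ proves Thm.~\ref{thm:lb}(1).

\paragraph{Constant additive stretch.}
From now on $k$ and $M$ are constants, and the constants in $O(\cdot)$ may depend on them.

\begin{lemma}\label{lem:gadget}
Let $g\le h<M$ be powers of two, let $|C_i|=M-h$, and let $c=(M+h)/g$. For every integer $\ell\ge1$ there is a gadget for level $i$ with $\ell_i=\ell$ and
\[
m_i=\Lambda^{4h-o(1)},\qquad |\cX_i|=O(\Lambda^{4h}),\qquad |\cL_i|=O(\Lambda^{2g}),\qquad
|V(B_i)|=O(\Lambda^{M+3h+2g}\,\ell^{\,c+2}).
\]
\end{lemma}

\begin{proof}
Split a route $\rho$ into $q=\rho|_{C_i}$, a part $p$ of $M-h$ other coordinates, and a part $a$ of the remaining $2h$ coordinates. For a vector $y$ over $[\Lambda]$, let $\bar y$ be the vector obtained by reading each block of $g$ entries as a number in base $\Lambda$. Its entries lie in $[r]$, where $r=\Lambda^g$. Define
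\[
\gamma_i(\rho)=\|\bar q-\bar p\|^2,\qquad
\cX_i(\rho)=\{(a+2b,\,v): b\in A^{2h},\ v\in[\Lambda]^{2h}\},
\]
where $\|\cdot\|$ is the Euclidean norm. For $\tau=(a+2b,v)$, the path $Q_i(\rho,\tau)$ starts at the vertex $(p,a,\gamma_i(\rho))$, continues through
\[
\Big(j,\ \ a+b,\ \ (\ell-j)(\bar p,\bar b)+j(\bar q,\bar v),\ \ (\ell-j)\|\bar q-\bar p\|^2-j\|\bar v-\bar b\|^2\Big),
\qquad j=0,\dots,\ell,
\]
and ends at the vertex $(q,\tau)$. Its core consists of the $\ell$ middle edges. Let $B_i$ be the union of these paths. Property (G1) holds by construction.

A core edge preserves the second component, adds a vector $w=(\bar q-\bar p,\bar v-\bar b)$ to the third, and subtracts $\|w\|^2$ from the fourth. From $j$, $w$ and the third component we recover $p,b,q,v$, and then $a$ from the second component. This proves (G3).

For (G2), consider a path without backward steps between the endpoints of $Q_i(\rho,\tau)$. For some $b_1,b_2\in A^{2h}$, its second vertex and its penultimate vertex are
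\[
\big(0,\ a+b_1,\ \ell(\bar p,\bar b_1),\ \ell\|\bar q-\bar p\|^2\big)
\quad\text{and}\quad
\big(\ell,\ a+2b-b_2,\ \ell(\bar q,\bar v),\ -\ell\|\bar v-\bar b_2\|^2\big).
\]
The second component does not change between them. So $b_1+b_2=2b$, and $b_1=b_2=b$ by Fact~\ref{fact:behrend}. The steps $w_1,\dots,w_\ell$ of the third component then satisfy $\sum_j w_j=\ell w$ and $\sum_j\|w_j\|^2=\ell\|w\|^2$. Hence $\sum_j\|w_j-w\|^2=0$, and the path is $Q_i(\rho,\tau)$.

We have $m_i=|A|^{2h}\Lambda^{2h}$, $|\cX_i|\le(3\Lambda)^{2h}\Lambda^{2h}$ and $|\cL_i|\le cr^2$. Each of the $\ell+1$ middle layers has at most $(2\Lambda)^{2h}(\ell r)^c(2\ell cr^2+1)$ vertices, and $r^c=\Lambda^{M+h}$. The first layer has $O(\Lambda^{M+h+2g})$ vertices, and the last has $O(\Lambda^{M+3h})$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lb}(2)]
Set $M=2^{10\cdot2^k}$, and for $1\le i\le k$ set
\[
h_i=M\cdot2^{10-10\cdot2^i},\qquad g_i=h_i/16,\qquad c_i=(M+h_i)/g_i,\qquad \lambda_i=4\sum_{j=i+1}^k h_j .
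\]
Thus $h_1=M/2^{10}$, $h_k=2^{10}$ and $h_{i+1}=h_i^2/(2^{10}M)$. Let $C_i$ consist of $M-h_i$ coordinates, taken from the first $M$ when $i$ is odd and from the last $M$ when $i$ is even. At level $i$ use Lemma~\ref{lem:gadget} with $h=h_i$, $g=g_i$ and $\ell=\Lambda^{\lambda_i}$. Finally let $m_0=\Lambda^{\theta}$, where $\theta=M+1-4\sum_{j=1}^kh_j>0$.

For every $i$,
\[
\sigma|A|^{2M}m_0\cdots m_i\,\ell_i=\Lambda^{4M+\theta+4(h_1+\dots+h_i)+\lambda_i-o(1)}=\Lambda^{5M+1-o(1)},
\]
so $G^*$ is $(\beta,\Lambda^{5M+1-o(1)})$-hard.

We now count vertices. The wire term in Eq.~(\ref{eq:ni}) is $O(\Lambda^{M+h_i+2g_i})$, which is dominated by the bound on $|V(B_i)|$. Hence $n_i=O(\Lambda^{\nu_i})$, where
\begin{align*}
\nu_i&=2M+\theta+4\sum_{j=1}^{i-1}h_j+2\sum_{j=i+1}^{k}g_j+\big(M+3h_i+2g_i+\lambda_i(c_i+2)\big)\\
&=4M-h_i+1+2\sum_{j=i}^{k}g_j+\lambda_i(c_i+1).
\end{align*}
Here $1\le h_i/4$ and $2\sum_{j\ge i}g_j\le4g_i=h_i/4$. Also $\lambda_k=0$, and for $i<k$,
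\[
\lambda_i(c_i+1)\le 8h_{i+1}\cdot\frac{48M}{h_i}=\frac{384}{1024}\,h_i<\frac{h_i}{2}.
\]
So $\nu_i\le4M$, and $G^*$ has $O(\Lambda^{4M})$ vertices and $\Lambda^{2M}$ sources. Lemma~\ref{lem:select} with $\Lambda=\Theta(n^{1/(4M)})$ gives $f(n,\beta)\ge n^{5/4+1/(4M)-o(1)}$, which is $\Omega(n^{5/4+1/(5M)})$.
\end{proof}

\section{Upper Bound for Additive Stretch $2$}\label{sec:two}

\begin{theorem}\label{thm:two}
For every $n$-vertex graph and source, a $(1,2)$ \FT\ structure with $\tO(n^{11/8})$ edges can be constructed in polynomial time.
\end{theorem}

We first develop three tools, which are used again in Sec.~\ref{sec:gen}.

\subsection{Rerouting, clustering and segmentation}\label{sec:tools}

\paragraph{Rerouting.}
Let $e\in T_0$. A \emph{crossing edge} of $e$ is an edge $(x,y)\ne e$ with $x\notin\cS(e)$ and $y\in\cS(e)$. The \emph{swap edge} of $e$ is a crossing edge minimizing $\depth(x)+\depth(y)$, if one exists. The next lemma lets us use paths of $H$ that were chosen without regard to $e$.

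\begin{lemma}\label{lem:reroute}
Let $H$ contain $T_0$ and all swap edges, and let $t\in\cS(e)$.
\begin{enumerate}
\item[(a)] If $z\in\cS(e)$, then $\dist(z,t,H\setminus\{e\})=\dist(z,t,H)$.
\item[(b)] If $(x,y)$ is a crossing edge of $e$, then $\dist(s,t,H\setminus\{e\})\le\depth(x)+\dist(x,t,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=(u,v)$, with $v$ the deeper endpoint. A $z$--$t$ path through $e$ visits $v$. So it is no shorter than the walk along $\pi(z,v)$ and $\pi(v,t)$, which avoids $e$. This proves (a).

For (b), let $Q$ be a shortest $x$--$t$ path in $H$. If $Q$ visits $v$, we may assume that it ends with $\pi(v,t)$. If $Q$ now avoids $e$, we prepend $\pi(s,x)$ and are done. Otherwise $Q[x,v]$ ends with $(u,v)$, so $|Q[x,v]|\ge\depth(x)-\depth(v)+2$. The tree and the swap edge give an $s$--$v$ path avoiding $e$ of length at most
\[
\depth(x)+1+\depth(y)-\depth(v)\le2\,\depth(x)+2-\depth(v)\le\depth(x)+|Q[x,v]|.
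\]
We append $\pi(v,t)$ to this path.
\end{proof}

\paragraph{Clustering.}
Fix a parameter $\Delta\ge1$. The \emph{base graph} $H_0$ consists of $T_0$, the swap edges, and all edges at vertices that have fewer than $\Delta$ non-tree edges. It has $O(n\Delta)$ edges. Edges outside $H_0$ are called \emph{missing}, even if they are added later.

Among shortest paths we prefer those with the fewest missing edges, and we break the remaining ties by a fixed perturbation of the edge weights. This defines a unique \emph{canonical} path $P(z,t)$ from $z$ to $t$ in $G$, and a unique canonical path $P_e(t)$ from $s$ to $t$ in $G\setminus\{e\}$ for $e\in T_0$. Subpaths of canonical paths are canonical in the same graph. The \emph{head} of an edge on a path is its later endpoint.

For $t\in\cS(e)$, let $x$ be the last vertex of $P_e(t)$ outside $\cS(e)$. We call $P_e(t)[x,t]$ the \emph{tail} of $(t,e)$. It starts with a crossing edge. Since $\pi(s,x)$ avoids $e$, the prefix $P_e(x)$ has length $\depth(x)$ and no missing edges. In particular, the heads of all missing edges of $P_e(t)$ lie in $\cS(e)$.

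A vertex is a non-tree neighbor of at most three vertices of a canonical path. So the heads of any $h$ missing edges of such a path have at least $h\Delta/3$ non-tree neighbors in total. There are polynomially many canonical paths, and the greedy hitting set algorithm yields the following sets.
\begin{itemize}
\item For each integer $\mu\ge1$, a set $Z_\mu$ of size $\tO(n/\mu)$ that contains one of any $\mu$ consecutive vertices of a canonical path.
\item For each integer $h\ge1$, a set $R_h$ of size $\tO(n/(h\Delta))$ such that, among any $h$ successive missing edges of a canonical path, one has a head with a non-tree neighbor in $R_h$.
\end{itemize}
A vertex $y$ with a non-tree neighbor in $R_h$ is \emph{$h$-marked}, and $c_h(y)$ denotes one such neighbor. Let $E_h$ be the set of the at most $n$ edges $(y,c_h(y))$. These edges are not in $T_0$, so they survive every relevant failure. Every endpoint of a missing edge is $1$-marked.

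\paragraph{Segmentation.}
Let $\mu=\lceil\sqrt n\rceil$ and $Z=Z_\mu$. A pair $(t,e)$ with $e\in\pi(s,t)$ is \emph{near} if $e$ is among the last $2\mu$ edges of $\pi(s,t)$. Its \emph{anchor} is then $e$, and its \emph{last piece} is all of $P_e(t)$.

Otherwise the pair is \emph{far}, and every walk of length at most $2\mu$ ending at $t$ avoids $e$. Its anchor is then a vertex $z\in Z$ among the $\mu$ vertices preceding $t$ on $P_e(t)$, and its last piece is $P_e(t)[z,t]$. This piece equals $P(z,t)$, because $P(z,t)$ has at most $\mu$ edges and so avoids $e$.

In both cases the last piece is determined by $t$ and the anchor. Hence \emph{each vertex $t$ has only $\tO(\sqrt n)$ distinct last pieces.}

\subsection{The construction}

\paragraph{Algorithm Description.}
Set $\Delta=n^{3/8}$ and $h=\lceil n^{1/4}\rceil$. A pair $(t,e)$ with $e\in\pi(s,t)$ is \emph{cheap} if $P_e(t)$ has fewer than $h$ missing edges. Start from $H=H_0\cup E_1$.
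\begin{enumerate}
\item[(1)] Add a BFS tree of $G$ rooted at each vertex of $R_h$.
\item[(2)] Add the last piece of every cheap pair $(z,e)$ with $z\in Z$.
\item[(3)] Consider the cheap pairs $(y,e)$ with $y$ $1$-marked, except for the near pairs with $e\notin\pi(s,c_1(y))$. Group them by $c_1(y)$ and by their anchor. From each group add one shortest last piece.
\end{enumerate}

\paragraph{Correctness.}
By step (2) and induction on $d_e(z)$, every cheap pair $(z,e)$ with $z\in Z$ has error $0$. Indeed, if it is far with anchor $z'$, then either $e\notin\pi(s,z')$ or $(z',e)$ is cheap.

\begin{claim}\label{cl:marked}
Every cheap pair $(y,e)$ with $y$ $1$-marked has error at most $2$.
\end{claim}

\begin{proof}
Let $c=c_1(y)$. If $e\notin\pi(s,c)$, then $\pi(s,c)$ followed by $(c,y)$ has length at most $\depth(y)+2$. Otherwise $(y,e)$ belongs to a group. Let $Q$ be the piece added for this group, and let $y'$ be its last vertex. Extending $Q$ along $y',c,y$ gives a walk in $H$ that is at most $2$ longer than the last piece of $(y,e)$.

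If the anchor is $e$, this walk starts at $s$ and avoids $e$. If the anchor is $z\in Z$, the walk starts at $z$ and has length at most $\mu+2\le2\mu$, so it again avoids $e$. In the latter case $(z,e)$ has error $0$, because $P_e(z)$ is a prefix of $P_e(y)$.
\end{proof}

Now take any pair $(t,e)$ with $e\in\pi(s,t)$. If it is cheap, then either $P_e(t)\subseteq H_0$, or Claim~\ref{cl:marked} applies to the head of its last missing edge. The rest of the path lies in $H_0$, so the error is at most $2$.

If it is not cheap, its tail $P_e(t)[x,t]$ contains a vertex adjacent to some $r\in R_h$. The BFS tree of $r$ gives $\dist(x,t,H)\le|P_e(t)[x,t]|+2$. By Lemma~\ref{lem:reroute}(b), the error is again at most $2$.

\paragraph{Size analysis.}
Step (1) adds $\tO(n^2/(h\Delta))=\tO(n^{11/8})$ edges. Step (2) adds $\tO(n)$ pieces, each with fewer than $h$ missing edges. In step (3), a near anchor in a group of $c\in R_1$ is one of the last $2\mu+1$ edges of $\pi(s,c)$. So there are $\tO(\sqrt n\cdot n/\Delta)$ groups, and they add $\tO(hn^{3/2}/\Delta)=\tO(n^{11/8})$ missing edges. This proves Thm.~\ref{thm:two}.

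\section{Upper Bound for Additive Stretch $2k$}\label{sec:gen}

\begin{theorem}\label{thm:gen}
For every $n$-vertex graph, every source and every integer $2\le k\le\log n$, a $(1,2k)$ \FT\ structure with $\tO(n^{5/4+1/(8k-4)})$ edges can be constructed in polynomial time.
\end{theorem}

Throughout this section,
\[
K=n^{1/(4k-2)},\qquad \Delta=K^k,\qquad\text{so that}\qquad \sqrt n=K^{2k-1},\qquad n/\Delta^2=K^{2k-2}.
\]
The required size is $\tO(n\Delta)$. Factors of $k$ are absorbed in $\tO$.

\paragraph{Overview.}
Stage S1 handles graphs of depth $O(\Delta^2)$, where each vertex is affected by few failures. Stage S2 handles $\tO(n/\Delta^2)$ sources without failures. There are so few of these sources that we can afford stretch $2k-2$. Stage S3 applies S1 to bands of consecutive BFS levels, which takes care of short tails. A long tail soon meets one of the sources of S2. We reach that source with error $2$ and continue from it with error $2k-2$.

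\subsection{S1: Shallow graphs}

\begin{lemma}\label{lem:shallow}
Let $G$ have $N\le n+1$ vertices and a BFS tree $T_0$ of depth $O(\Delta^2)$, and let $Y$ be a set of $\tO(\Delta^2)$ vertices. One can construct a subgraph $H\supseteq T_0$ with $\tO(N\Delta)$ edges such that $\err(Y)\le2$ and $\err(V)\le2k$.
\end{lemma}

\begin{proof}
Use the tools of Sec.~\ref{sec:tools} in this graph, still with $\mu=\lceil\sqrt n\rceil$. The sets $R_h$ now have size $\tO(N/(h\Delta))$. Let $h_i=\lceil K^i\rceil$ for $0\le i\le k-2$, and let $R=R_{h_{k-2}}\cup Z\cup Y$. Since $n/(K^{k-2}\Delta)=\Delta^2$, we have $|R|=\tO(\Delta^2)$. Start from $H_0$ and the sets $E_{h_i}$.

\medskip\noindent\emph{Path buying.}
As long as some pair $(r,e)$ with $r\in R$ has error greater than $2$, add $P_e(r)$ to $H$. At the end, $\err(R)\le2$.

To bound the cost, consider one addition. Let $y$ be the head of a missing edge of $P_e(r)$, let $c=c_1(y)$, and consider the inequalities
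\begin{equation}\label{eq:two}
\dist(s,c,H\setminus\{e\})\le d_e(y)+1,\qquad \dist(c,r,H)\le\dist(y,r,G)+1.
\end{equation}
Both hold after the addition. For the second one we use that $y,r\in\cS(e)$, so $P_e(r)[y,r]$ is a shortest path in $G$ by Lemma~\ref{lem:reroute}(a).

They cannot both hold before the addition. Indeed, either $c\in\cS(e)$ or $(c,y)$ is a crossing edge. In both cases Lemma~\ref{lem:reroute} gives
\[
\dist(s,r,H\setminus\{e\})\le\dist(s,c,H\setminus\{e\})+\dist(c,r,H),
\]
and (\ref{eq:two}) would bound this by $d_e(r)+2$.

So one of the two left-hand sides in (\ref{eq:two}) strictly decreases, to at most $2$ above its value in $G$. This can happen at most three times to each such quantity. The first quantity can change only if $e\in\pi(s,c)$, so only $|R_1|\cdot(O(\Delta^2)+|R|)=\tO(N\Delta)$ quantities are involved. A path with $m$ missing edges has at least $m/3$ distinct vertices $c$. Hence this step adds $\tO(N\Delta)$ edges.

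\medskip\noindent\emph{Buying suffixes.}
For every $0\le i<k-2$, every $r\in R_{h_i}$ and every last piece of $r$, add the last $h_{i+1}$ missing edges of the piece, or all of them if there are fewer. For each $i$ this adds
\[
\tO\Big(\frac{N}{K^i\Delta}\cdot\sqrt n\cdot K^{i+1}\Big)=\tO(N\Delta)
\]
edges.

Consider a pair $(r,e)$ with $r\in R_{h_i}$. If its whole last piece is in $H$, its error is at most $\err(Z)\le2$. Otherwise the piece has an $h_{i+1}$-marked vertex $y$ after which it lies in $H$. With $c=c_{h_{i+1}}(y)$ we get
\[
\dist(s,y,H\setminus\{e\})\le d_e(c)+\err(R_{h_{i+1}})+1\le d_e(y)+\err(R_{h_{i+1}})+2.
\]
Thus $\err(R_{h_i})\le\err(R_{h_{i+1}})+2$. As $\err(R_{h_{k-2}})\le2$ and $h_0=1$, this gives $\err(R_1)\le2k-2$.

Finally, any path $P_e(t)$ either lies in $H_0$, or lies in $H_0$ after the head of its last missing edge, which is $1$-marked. The same computation gives $\err(V)\le\err(R_1)+2\le2k$.
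\end{proof}

\subsection{S2: Few sources}

\begin{fact}[\cite{Pet09,CGK13}]\label{fact:subset}
For every $n$-vertex graph $G$ and $Y\subseteq V$, one can construct in polynomial time a subgraph with $O(n\sqrt{|Y|})$ edges that preserves all distances in $Y\times Y$ up to an additive $2$.
\end{fact}

The next lemma is a case of Parter's sourcewise tradeoff \cite{Par14}. We include the short proof in our notation.

\begin{lemma}\label{lem:source}
If $|Y|=\tO(n/\Delta^2)$, one can construct a subgraph $H$ with $\tO(n\Delta)$ edges such that $\dist(z,t,H)\le\dist(z,t,G)+2k-2$ for all $z\in Y$ and $t\in V$.
\end{lemma}

\begin{proof}
Let $j=k-1$ and $g_i=\lceil K^{2i}\rceil$ for $0\le i\le j$. Take $H_0$, the sets $E_{g_i}$, and BFS trees rooted at the $\tO(\Delta)$ vertices of $R_{g_j}$. Call a path $P(z,y)$ with $z\in Y$ \emph{cheap} if it has fewer than $g_j$ missing edges. For each $i<j$, $z\in Y$ and $c\in R_{g_i}$, choose a shortest cheap path $P(z,y')$ with $c_{g_i}(y')=c$, if one exists. Add its last $g_{i+1}$ missing edges, or all of them if there are fewer. For each $i$ this adds $\tO(|Y|K^2n/\Delta)=\tO(n\Delta)$ edges.

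We show by downward induction on $i<j$ that if $P(z,y)$ is cheap and $y$ is $g_i$-marked, then $H$ has a $z$--$y$ path with additive error at most $2(j-i)$. Let $P(z,y')$ be the path chosen for $c=c_{g_i}(y)$. Either it lies in $H$, which is always so for $i=j-1$, or it lies in $H$ after some $g_{i+1}$-marked vertex. Prefixes of cheap paths are cheap, so $y'$ is reached with error at most $2(j-i-1)$. Since $|P(z,y')|\le|P(z,y)|$, the walk $y',c,y$ adds at most $2$.

If $P(z,t)$ is cheap and not in $H_0$, apply this with $i=0$ to the head of its last missing edge. If it is not cheap, it has a neighbor in $R_{g_j}$, whose BFS tree gives error at most $2$.
\end{proof}

\subsection{S3: Assembling the structure}

\paragraph{Algorithm Description.}
Let $\lambda=\lceil\Delta^2\rceil$ and $Y=Z_\lambda$. Then $|Y|=\tO(n/\Delta^2)\le\tO(\Delta^2)$.

For $j\ge0$, the \emph{band} $V_j$ is the set of vertices with depth in $[j\lambda,(j+5)\lambda]$. For each nonempty band, let $G_j$ be the subgraph induced by $V_j$, together with a new source $s_j$ adjacent to all vertices of depth $j\lambda$. The edges at $s_j$ and the edges of $T_0$ inside $V_j$ form a BFS tree of $G_j$ of depth at most $5\lambda+1$. Apply Lemma~\ref{lem:shallow} to $G_j$, this tree and $Y\cap V_j$, and call the result $H_j$.

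The output $H$ is the union of the base graph $H_0$ of $G$, the subgraphs of Fact~\ref{fact:subset} and Lemma~\ref{lem:source} for $Y$, and the edges of $G$ in all the band structures $H_j$.

\paragraph{Correctness.}
Call a pair $(t,e)$ with $e\in\pi(s,t)$ \emph{short} if its tail has at most $\lambda$ edges.

\begin{claim}\label{cl:short}
A short pair $(t,e)$ has error at most $2k$, and at most $2$ if $t\in Y$.
\end{claim}

\begin{proof}
Let $x$ be the first vertex of the tail. We distinguish two cases.

\emph{Case 1: $e$ is among the last $3\lambda$ edges of $\pi(s,t)$.} Let $j=\max\{0,\lfloor\depth(t)/\lambda\rfloor-3\}$. The band $V_j$ contains $e$ and the whole tail. Following the tree from $s_j$ to $x$, and then the tail, gives a path in $G_j\setminus\{e\}$ of length $d_e(t)-j\lambda+1$. So the band structure $H_j$ has a simple $s_j$--$t$ path avoiding $e$ that is longer than this by at most $2k$, or by at most $2$ if $t\in Y$. Replace its first edge $(s_j,w)$ by $\pi(s,w)$. This tree path has length $j\lambda$, and it avoids $e$ because $e$ lies inside the band. The result is the required path in $H\setminus\{e\}$.

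\emph{Case 2: $e$ is not among those edges.} Then $\depth(x)\ge2\lambda$, and one of the last $\lambda$ vertices of $P_e(x)$ is some $z\in Y$. The prefix $P_e(z)$ has no missing edges, so it lies in $H\setminus\{e\}$. Also $\dist(z,t,G)\le|P_e(t)[z,t]|\le2\lambda$. By Lemma~\ref{lem:source} and Fact~\ref{fact:subset}, $H$ has a $z$--$t$ path with error at most $2k-2$, or at most $2$ if $t\in Y$. Its length is at most $2\lambda+2k-2\le3\lambda$, so it avoids $e$.
\end{proof}

If $(t,e)$ is not short, one of the first $\lambda$ vertices after $x$ on its tail is some $z\in Y\cap\cS(e)$. The pair $(z,e)$ is short. By Claim~\ref{cl:short}, Lemma~\ref{lem:reroute}(a) and Lemma~\ref{lem:source},
\[
\dist(s,t,H\setminus\{e\})\le d_e(z)+2+\dist(z,t,H)\le d_e(z)+\dist(z,t,G)+2k\le d_e(t)+2k.
\]

\paragraph{Size analysis.}
Each vertex lies in at most six bands, so the band structures have $\tO(n\Delta)$ edges in total. Each of the other parts also has $\tO(n\Delta)$ edges. Since $n\Delta=n^{1+k/(4k-2)}=n^{5/4+1/(8k-4)}$, Thm.~\ref{thm:gen} follows.

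\begin{proof}[Proof of Cor.~\ref{cor:main}]
If $\beta(n)\to\infty$, apply Thm.~\ref{thm:gen} with $k=\lfloor\min\{\beta/2,\log n\}\rfloor$, together with Thm.~\ref{thm:lb}(1). Otherwise $\beta(n)$ is at most some constant for infinitely many $n$. For these $n$, Thm.~\ref{thm:lb}(2) bounds the exponent away from $5/4$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB17} A.~Abboud and G.~Bodwin. The 4/3 additive spanner exponent is tight. \emph{J. ACM}, 64(4), 2017.

\bibitem{BKMP10} S.~Baswana, T.~Kavitha, K.~Mehlhorn, and S.~Pettie. Additive spanners and $(\alpha,\beta)$-spanners. \emph{ACM Trans. Algorithms}, 7(1), 2010.

\bibitem{Beh46} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. USA}, 32, 1946.

\bibitem{BGGLP15} D.~Bil\`o, F.~Grandoni, L.~Gual\`a, S.~Leucci, and G.~Proietti. Improved purely additive fault-tolerant spanners. In \emph{ESA}, 2015.

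\bibitem{BGLP14} D.~Bil\`o, L.~Gual\`a, S.~Leucci, and G.~Proietti. Fault-tolerant approximate shortest-path trees. In \emph{ESA}, 2014.

\bibitem{Bod21} G.~Bodwin. New results on linear size distance preservers. \emph{SIAM J. Comput.}, 2021.

\bibitem{BGPV17} G.~Bodwin, F.~Grandoni, M.~Parter, and V.~Vassilevska Williams. Preserving distances in very faulty graphs. In \emph{ICALP}, 2017.

\bibitem{CCTY26} Y.~Chen, Y.~Chen, Z.~Tan, and M.~Yang. Improved bounds on distance preservers. arXiv:2611.05878, 2026.

\bibitem{CE06} D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.}, 20(2), 2006.

\bibitem{CGK13} M.~Cygan, F.~Grandoni, and T.~Kavitha. On pairwise spanners. In \emph{STACS}, 2013.

\bibitem{GW12} F.~Grandoni and V.~Vassilevska Williams. Improved distance sensitivity oracles via fast single-source replacement paths. In \emph{FOCS}, 2012.

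\bibitem{GP26} N.~Green-Maimon and M.~Parter. Distance preservers of nearly conjectured size. arXiv:2612.23379, 2026.

\bibitem{Hes03} W.~Hesse. Directed graphs requiring large numbers of shortcuts. In \emph{SODA}, 2003.

\bibitem{Kav17} T.~Kavitha. New pairwise spanners. \emph{Theory Comput. Syst.}, 2017. Preliminary version in \emph{STACS}, 2015.

\bibitem{KV15} T.~Kavitha and N.~M.~Varma. Small stretch pairwise spanners and approximate $D$-preservers. \emph{SIAM J. Discrete Math.}, 29(4), 2015.

\bibitem{Knu14} M.~B.~T.~Knudsen. Additive spanners: A simple construction. In \emph{SWAT}, 2014.

\bibitem{Par14} M.~Parter. Bypassing Erd\H{o}s' girth conjecture: Hybrid stretch and sourcewise spanners. In \emph{ICALP}, 2014.

\bibitem{PP13} M.~Parter and D.~Peleg. Sparse fault-tolerant BFS trees. In \emph{ESA}, 2013.

\bibitem{PP14} M.~Parter and D.~Peleg. Fault tolerant approximate BFS structures. In \emph{SODA}, 2014. arXiv:1406.6169.

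\bibitem{Pet09} S.~Pettie. Low distortion spanners. \emph{ACM Trans. Algorithms}, 6(1), 2009.

\bibitem{RS78} I.~Z.~Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai}, 18, 1978.

\end{thebibliography}

\end{document}
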